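\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb{E}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}\newcommand{\bS}{\mathbb{S}}
\newcommand{\bB}{\mathbb{B}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\ft}{\mathbf{t}}\newcommand{\fs}{\mathbf{s}}
\newcommand{\dG}{d_{\rm GHP}}\newcommand{\dP}{d_{\rm path}}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Capa}{Cap}

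\begin{document}

\title[The Aldous diffusion and the strong Markov property]{A Liouville theorem, uniqueness, and a state space for the Aldous diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aldous conjectured that there is a diffusion on continuum trees whose subtree masses follow Wright--Fisher dynamics. Forman, Pal, Rizzolo and Winkel constructed a continuous Markov process with these dynamics in the Gromov--Hausdorff--Prokhorov space, and found that it is not strongly Markovian.

We show that this defect cannot be repaired in that space. Every continuous, or even quasi-continuous, function of finite energy for their process is constant. Hence no reversible strong Markov process on this space has a Dirichlet form dominating theirs, whatever it does at ternary branch points and whatever moves are added. We also prove that the Wright--Fisher property and the Brownian marginals determine the process, so that the conjecture is false in this space if ``diffusion'' has its usual meaning. It becomes true after a change of metric: on the completion of the binary trees for the intrinsic path metric, the process is a strong Feller diffusion. This solves a problem of the same authors.
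\end{abstract}

\maketitle

\section{Introduction}

The Aldous chain moves through binary trees by detaching a random leaf and attaching it to a random edge. It is a basic model for the Markov chains used in phylogenetics \cite{Aldous00,FT,Schw}. In 1999 Aldous \cite{AldousOP} conjectured that it has a continuum counterpart, a ``diffusion on continuum trees''. Forman, Pal, Rizzolo and Winkel \cite{FPRW} constructed such a process and named it the Aldous diffusion.

A diffusion is normally a \emph{strong} Markov process with continuous paths, and their process is not one. Occasionally an edge shrinks to a point and four large subtrees meet. The process then reopens the edge with the same pairing of subtrees as before, although the metric tree no longer shows which pairing this was.

There are two natural remedies. One is to keep the space and change the dynamics, for instance by choosing a new pairing at random, in the manner of Walsh's Brownian motion. The other is to keep the dynamics and change the space. We prove that the first is impossible and that the second succeeds.

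\subsection{The Aldous diffusion and the Wright--Fisher property}

Let $\bT$ be the space of compact rooted $\bR$-trees $(T,d,\rho,\mu)$ with a probability measure $\mu$, up to isometry, with the Gromov--Hausdorff--Prokhorov (GHP) metric $\dG$. Let $\bS_n$ be the set of rooted binary \emph{shapes} with leaves labeled by $[n]$. We include an edge at the root, so a shape has $2n-1$ edges. For $\tau\in\bS_n$, let $[\tau]\in\bT$ be $\tau$ with edge lengths $n^{-1/2}$ and uniform measure on the leaves. Let $\nu$ be the law of the Brownian continuum random tree (BCRT), normalized to be the limit of $[\tau]$ for uniform $\tau$.

Let $X^n$ be the stationary Aldous chain on $\bS_n$, making steps at rate
\[
\lambda_n=n(2n-3).
\]
The \emph{Aldous diffusion} $(\cT_t)$ is a stationary reversible Markov process in $\bT$ with continuous paths and marginal law $\nu$. It is the limit of $([X^n_t])$ in finite-dimensional distributions \cite[Theorems 1.6, 1.8 and 8.10, Corollary 1.9]{FPRW}. Other conventions for distances and for the clock change only constant factors. We write $P_t$ for its semigroup on $L^2(\nu)$ and
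\[
\cA(F)=\lim_{t\downarrow0}\frac1{2t}\bE\big[(F(\cT_t)-F(\cT_0))^2\big]\in[0,\infty]
\]
for its Dirichlet form. The domain $\Dom(\cA)$ consists of the $F\in L^2(\nu)$ for which this \emph{energy} is finite.

Aldous specified his process through subtree masses. Let $\fs\in\bS_k$ with $k\ge2$. An \emph{$\fs$-configuration} $b$ in a binary tree consists of the $k-1$ branch points of a subtree spanned by the root and $k$ leaves with shape $\fs$. Removing these points leaves $2k-1$ components, and the indexing of the components by the edges of $\fs$ is part of $b$. Let $w(b)$ be their vector of masses.

Put $\theta_c=-\frac12$ for the $k$ leaf edges $c$ of $\fs$ and $\theta_c=\frac12$ for the others. Let $Q_h$ be the semigroup of the Wright--Fisher diffusion \cite{Pal} with generator
\begin{equation}\label{eq:G}
\cG=2\sum_c w_c\partial_c^2-2\sum_{c,c'}w_cw_{c'}\partial_c\partial_{c'}+\sum_c(w_c+2\theta_c)\partial_c,
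\end{equation}
killed when a leaf coordinate vanishes.

\begin{definition}\label{def:WF}
Let $(Y_t)$ be a process in $\bT$ with $Y_t\sim\nu$ for all $t$, and natural filtration $(\cF_t)$. It has the \emph{Wright--Fisher property} if
\begin{equation}\label{eq:WF}
\bE\Big[\sum_{b\text{ in }Y_{t+h}}g(w(b))\,\Big|\,\cF_t\Big]\ \ge\ \sum_{b\text{ in }Y_t}Q_hg(w(b))
\end{equation}
for all $t\ge0$, $h>0$, all shapes $\fs$, and all continuous $g\ge0$ that vanish when some leaf coordinate is sufficiently small. The sums are over $\fs$-configurations.
\end{definition}

This is a weak form of Aldous's requirement. Suppose that branch points can be followed in time, and that the masses around them evolve according to \eqref{eq:G}, given the past, until a leaf component vanishes. Then the surviving configurations account for the right-hand side of \eqref{eq:WF}. New configurations can only increase the left-hand side.

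\subsection{Main results}

For open $O\subseteq\bT$ let
\[
\Capa(O)=\inf\{\cA(u)+\|u\|_2^2\colon u\in\Dom(\cA),\ u\ge1\ \nu\text{-a.e. on }O\}.
\]
A Borel function on $\bT$ is \emph{quasi-continuous} if there are open sets $O$ of arbitrarily small capacity such that its restriction to $\bT\setminus O$ is continuous.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Every quasi-continuous function in $\Dom(\cA)$ is $\nu$-a.e.\ constant. In particular, if $F\in L^2(\nu)$ is GHP-continuous and not a.e.\ constant, then
\[
\lim_{t\downarrow0}\frac1t\,\bE\big[(F(\cT_t)-F(\cT_0))^2\big]=\infty .
\]
If $f\in L^2(\nu)$ is not a.e.\ constant, then $P_tf$ has no continuous version for any $t>0$.
\end{theorem}

Thus the domain of the generator contains no non-constant continuous function. The process cannot be described by a martingale problem with continuous test functions on $\bT$. The theorem also rules out the first remedy in great generality.

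\begin{theorem}\label{thm:nogo}
There is no conservative $\nu$-symmetric Borel right process, on a Borel subset of $\bT$ of full measure, whose Dirichlet form $\mathcal E$ satisfies $\Dom(\mathcal E)\subseteq\Dom(\cA)$. In particular there is none with $\mathcal E\ge c\,\cA$ for some $c>0$.
\end{theorem}

Path-continuity is not assumed here. One may impose any rule at ternary branch points and superimpose any further reversible moves, including jumps. If the result still moves mass at least as fast as the Aldous diffusion, in the sense of Dirichlet forms, it is not a strong Markov process on $\bT$.

The next theorem assumes neither reversibility, nor the Markov property, nor any regularity of paths.

\begin{theorem}[Uniqueness]\label{thm:unique}
The Aldous diffusion has the Wright--Fisher property. Any process with marginals $\nu$ and the Wright--Fisher property has the same finite-dimensional distributions as the Aldous diffusion.
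\end{theorem}

By a \emph{diffusion} we mean a conservative Borel right process with continuous paths. Theorems \ref{thm:nogo} and \ref{thm:unique} combine to give the following.

\begin{corollary}\label{cor:false}
No diffusion on a Borel subset of $\bT$ with stationary law $\nu$ has the Wright--Fisher property.
\end{corollary}

We turn to the second remedy. Call $T\in\bT$ \emph{binary} if, for each $v\in T$, at most two components of $T\setminus\{v\}$ do not contain the root. We place no condition on $\mu$. Let $\bB\subset\bT$ be the set of binary trees. Let $\dP(T,T')$ be the infimum of the GHP-lengths of paths from $T$ to $T'$ \emph{within} $\bB$. Let $\cB$ be the completion of $(\bB,\dP)$, and let $\pi\colon\cB\to\bT$ be the $1$-Lipschitz extension of the inclusion map.

\begin{theorem}\label{thm:path}
There are a Borel set $E\subseteq\cB$ and a reversible diffusion $X$ on $E$ with the following properties.
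\begin{enumerate}[label=(\roman*)]
\item In stationarity, $\pi(X)$ is the Aldous diffusion, and the paths of $X$ are locally $\beta$-H\"older for $\dP$ for every $\beta<\frac14$.
\item For $t>0$, the transition kernel $x\mapsto P_t(x,\cdot)$ is continuous in total variation.
\item For $t>0$, the kernel $x\mapsto P_t(x,\cdot)$ is injective on $E$. So no two states can be merged.
\end{enumerate}
\end{theorem}

This solves Problem 8.25 of \cite{FPRW}. Aldous's conjecture, read literally, is therefore false on $\bT$ and true on $\cB$.

\subsection{Related literature}

The failure of the strong Markov property at one particular stopping time is \cite[Proposition 8.6]{FPRW}. The metric $\dP$ is proposed there, by analogy with reflecting Brownian motion in a slit domain. That result concerns a single process and leaves open whether a modified process could do better. Theorems \ref{thm:liouville} and \ref{thm:nogo} settle this for reversible modifications. Their proof uses ternary branch points at arbitrarily small scales.

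L\"ohr, Mytnik and Winter \cite{LMW} obtained a Feller diffusion by discarding the metric. Their test functions are the sample-shape polynomials that we use below. On $\cB$ these functions remain available while the distances are retained. Some very different dynamics on metric trees are known, such as subtree prune and regraft \cite{EW} and R\'emy's diffusion \cite{CM}. Our negative results do not apply to them.

Section \ref{sec:kernel} uses a commutation relation between leaf insertion and deletion, and a mixture formula for the semigroup. We do not claim these as new. They adapt the theory of down-up chains \cite{BO,FRL,Fulman,Petrov} and the death-process expansion of Ethier and Griffiths \cite{EG}. Sliding a subtree along a path, as in Section \ref{sec:liouville}, is a form of the canonical path method \cite{DS}.

\subsection{Structure of this paper}

Section \ref{sec:prelim} collects facts about the BCRT. Section \ref{sec:path} shows that sampled shapes behave continuously under $\dP$. Section \ref{sec:kernel} computes the semigroup and proves Theorem \ref{thm:path}.

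Section \ref{sec:liouville} proves Theorems \ref{thm:liouville} and \ref{thm:nogo}. The idea is to condition $F$ on the shape spanned by $k$ sampled leaves. Continuity and finite energy force the total squared effect of all nearest neighbor interchanges to be $o(1/k)$. A subtree can be slid across the whole tree by $O(\sqrt k)$ interchanges. So $F$ cannot depend on where subtrees are attached, and a zero--one law shows that it is constant.

Section \ref{sec:unique} proves Theorem \ref{thm:unique}, and Section \ref{sec:open} lists what we have not resolved.

\section{Preliminaries on the Brownian continuum random tree}\label{sec:prelim}

For points $u,v$ of a rooted tree, write $u\wedge v$ for their most recent common ancestor, and put
\[
H(u)=d(\rho,u),\qquad a(u,v)=d(u,u\wedge v).
\]
The points are \emph{incomparable} if $a(u,v)$ and $a(v,u)$ are both positive.

We use the rooted form of \cite[Proposition 6]{Miermont}. The distance $\dG(T,T')$ is the infimum of those $r$ for which there are
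\begin{itemize}
\item a closed correspondence containing $(\rho,\rho')$, of distortion at most $2r$, and
\item a coupling of $\mu$ and $\mu'$ that gives this correspondence mass at least $1-r$.
\end{itemize}
Both $a(u,v)$ and $H(u\wedge v)$ are half of a signed sum of three distances. Such a correspondence therefore changes them by at most $3r$.

Let $\cT\sim\nu$, and let $u_1,u_2,\dots$ be conditionally i.i.d.\ with law $\mu$. Let $R_k$ be the subtree spanned by $\rho,u_1,\dots,u_k$, viewed as a shape $\ft_k\in\bS_k$ with edge lengths. Let $S_k$ be its total length. The \emph{region} of an edge of $R_k$ is the set of points of $\cT$ whose nearest point of $R_k$ is interior to that edge. We use three standard facts.

\begin{enumerate}[label=(B\arabic*)]
\item $\cT$ is coded by $2\sqrt2$ times a standard Brownian excursion. It is binary, $\mu$ is diffuse, and the $u_i$ are pairwise incomparable. The shapes $\ft_k$ follow R\'emy's algorithm: each new leaf is inserted into a uniform edge \cite{CRT3,Pitman}.
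\item $\ft_k$, $S_k$ and the vector of edge lengths divided by $S_k$ are independent, and the last is uniform on the simplex. The sequence $(S_k^2/4)$ is a random walk with standard exponential steps \cite{CRT1,CRT3}.
\item Given $\ft_k$, the masses of the $2k-1$ regions are Dirichlet$(\frac12,\dots,\frac12)$. Rescale each region to unit mass, dividing distances by the square root of its mass, and mark the two ends of its edge. The rescaled regions are i.i.d.\ and independent of $\ft_k$ and the masses; see \cite{Aldous94} and \cite[Section 7.4]{FPRW}.
\end{enumerate}

Given pairwise incomparable points $u_1,\dots,u_k$ of a binary tree, spanning a subtree with shape $\tau$, let $\Delta_k$ be the largest of the following three quantities:
\begin{itemize}
\item the Hausdorff distance between the tree and this subtree;
\item the Prokhorov distance between $\mu$ and $k^{-1}\sum_i\delta_{u_i}$;
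\item the maximum over vertices $v$ of $\tau$ of $|H(v)-k^{-1/2}\,{\rm depth}_\tau(v)|$.
\end{itemize}

\begin{lemma}\label{lem:Delta}
For the BCRT, $\|\Delta_k\|_p\le C_{p,\beta}\,k^{-\beta}$ for all $p<\infty$ and $\beta<\frac14$.
\end{lemma}

\begin{proof}
The samples are the images of uniform points of $[0,1]$. Let $D_k$ be the uniform distance between their empirical distribution function and the identity. Then $\|D_k\|_p=O(k^{-1/2})$. The empirical quantile function moves each point of $[0,1]$ by at most $D_k$, and it maps Lebesgue measure to the empirical measure. For $\alpha<\frac12$ the $\alpha$-H\"older norm of the excursion has all moments. So the first two quantities are $O(k^{-\alpha/2})$ in every $L^p$.

By (B2), the edge lengths can be written as $k^{-1/2}\kappa\,\xi_e$. Here the $\xi_e$ are i.i.d.\ standard exponential, independent of the shape, and $\kappa=\sqrt k\,S_k/\sum_e\xi_e$. For large $k$ we have $\|\kappa-1\|_p=O(k^{-1/2})$. The height of $\ft_k$ is $O(\sqrt k)$ in every $L^p$ \cite{FO}. Thus, for each vertex, the sum of $\xi_e-1$ along its ancestral line is $O(k^{1/4})$ in every $L^q$. Taking a maximum over vertices costs a factor $(2k)^{1/q}$, and $q$ is arbitrary.
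\end{proof}

In particular $\Delta_k\to0$ a.s., and the largest diameter of a region tends to $0$ a.s.

\section{The path metric and sampled shapes}\label{sec:path}

We need two complementary estimates. Trees that share a well-placed sample shape are close in $\dP$. Conversely, trees that are close in $\dP$ have nearly the same law of sample shapes.

\begin{lemma}\label{lem:upper}
If $T\in\bB$ and $u_1,\dots,u_k$ are pairwise incomparable with shape $\tau$, then $\dP(T,[\tau])\le4\Delta_k$.
\end{lemma}

\begin{proof}
We concatenate three paths in $\bB$.

First move $\mu$ to the empirical measure. By Strassen's theorem there is a coupling in which the two points are within $\Delta_k$, except with probability at most $\Delta_k$. On the good event, move the point along the geodesic at constant speed. On the bad event, let it jump at a uniform time. The resulting path of measures has Prokhorov length at most $\Delta_k$.

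Next prune $T$, keeping at time $s\in[0,1]$ the points within $(1-s)\Delta_k$ of the spanned subtree. This path has length at most $\Delta_k$.

Finally interpolate the edge lengths linearly to $k^{-1/2}$. Under the correspondence that is linear on each edge, heights change at speed at most $\Delta_k$, and distances at speed at most $4\Delta_k$. This path has length at most $2\Delta_k$.
\end{proof}

Apply the same three moves to the subtree spanned by a finite net. This shows that finite binary trees with rational lengths and rational atoms at their vertices are dense, so $\cB$ is separable. Also $\dP$ is finite, since any tree can be scaled down to a point.

By Lemmas \ref{lem:Delta} and \ref{lem:upper}, $[\ft_k]\to\cT$ a.s.\ in $\cB$. We may therefore regard $\nu$ as a Borel measure on $\cB$ as well.

For $T\in\bB$, let $\sigma_k(T)$ be the law of the shape spanned by $k$ independent $\mu$-samples. We assign the value $\dagger$ if two of them are comparable. For $T\in\bT$ put
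\[
\varphi_r(T)=\mu^{\otimes2}\{(u,v)\colon a(u,v)\le r\}.
\]
Then
\begin{equation}\label{eq:phi}
\varphi_r(T')\le\varphi_{r+3\varepsilon}(T)+2\varepsilon\qquad\text{if }\dG(T,T')<\varepsilon .
\end{equation}

\begin{lemma}\label{lem:stable}
If $T,T'\in\bB$ and $\dP(T,T')<\varepsilon$, then
\[
\|\sigma_k(T)-\sigma_k(T')\|_{\rm TV}\le k\varepsilon+k^2\varphi_{4\varepsilon}(T).
\]
\end{lemma}

\begin{proof}
The \emph{gap} of three points is the largest height of their pairwise common ancestors minus the smallest. For a tree in $\bT$, consider the infimum of the gap over triples in which all six values of $a$ are at least $\varepsilon$. By compactness the infimum is attained if it is finite, and it is lower semicontinuous on $\bT$. It is positive on $\bB$, since a zero gap gives three subtrees above one point. Hence it is bounded below by some $\eta>0$ along any given path in $\bB$.

Take a path from $T$ to $T'$ of length less than $\varepsilon$. Subdivide it so that consecutive trees admit correspondences and couplings with parameters $r_i<\eta/12$, where $\sum_ir_i<\varepsilon$. Chain the couplings together, and use $k$ independent copies of the chain to carry $k$ samples from $T$ to $T'$.

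Outside an event of probability $k\varepsilon$, all consecutive pairs lie in the correspondences. Outside a further event of probability $k^2\varphi_{4\varepsilon}(T)$, all values of $a$ between the samples start above $4\varepsilon$. They then stay above $\varepsilon$, so every triple has gap at least $\eta$ at every step.

In a triple, the two lowest common ancestors coincide, and one step changes each height by less than $\eta/4$. So the pair with the highest common ancestor never changes. These pairs determine the shape.
\end{proof}

Define
\[
\cB^\circ=\{x\in\cB\colon\varphi_0(\pi x)=0\}.
\]
By \eqref{eq:phi}, $\varphi_0$ is upper semicontinuous, so $\cB^\circ$ is a $G_\delta$ set. By (B1) it has full $\nu$-measure.

For $x\in\cB^\circ$ we have $\varphi_r(\pi x)\downarrow0$ as $r\downarrow0$. By Lemma \ref{lem:stable} and \eqref{eq:phi}, $\sigma_k(T)$ converges as $T\in\bB$ tends to $x$. The limit $\sigma_k(x)$ is a probability measure on $\bS_k$, and it is \emph{continuous} in $x\in\cB^\circ$.

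Let $V_k$ be the space of functions on $\bS_k$ that are invariant under relabeling. A \emph{polynomial} is a function
\[
\Lambda_kf(x)=\sum_{\tau\in\bS_k}\sigma_k(x)(\tau)f(\tau),\qquad f\in V_k .
\]
Disjoint groups of samples are independent, so the polynomials form an algebra. They determine all the $\sigma_k(x)$, and these determine $\nu$-a.e.\ $x$, because $[\ft_k]\to\cT$. Hence the polynomials are dense in $L^2(\nu)$, and they determine finite measures that are absolutely continuous with respect to $\nu$.

\section{The transition kernel and the strong Markov property}\label{sec:kernel}

In this section we write the semigroup in a form that makes sense on all of $\cB^\circ$. Theorem \ref{thm:path} then follows from Section \ref{sec:path}.

Let $D\colon V_{n-1}\to V_n$ average over the deletion of a leaf. Let $U\colon V_{n+1}\to V_n$ average over the insertion of a leaf. The Aldous chain has generator $L_n=\lambda_n(DU-I)$ on $V_n$.

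Insert a leaf into $\tau\in\bS_n$ and then delete an old leaf $i$. The three edges at the parent of $i$ correspond to a single edge of $\tau\setminus i$, and insertion there restores $\tau$ up to labels. The other edges correspond bijectively. Including the case where the new leaf is deleted, we get $\lambda_{n+1}UD=\lambda_nDU+(4n-1)I$ on $V_n$. Since $\lambda_{n+1}-\lambda_n=4n-1$, this gives
\begin{equation}\label{eq:intertwine}
L_{n+1}D=DL_n,\qquad n\ge2 .
\end{equation}

Let $N^n$ be the pure death chain started from $n$, with rate $\lambda_k$ in state $k\ge3$, absorbed at $2$. Put $M_k=D^{n-k}U^{n-k}$. By \eqref{eq:intertwine}, $L_nM_k=\lambda_k(M_{k-1}-M_k)$ for $k\ge3$, and $L_nM_2=0$. Hence
\begin{equation}\label{eq:finite}
e^{tL_n}=\bE\big[M_{N^n_t}\big].
\end{equation}
So, up to labels, $X^n_t$ is obtained by keeping $N^n_t$ uniformly chosen leaves of $X^n_0$ and regrowing the others by R\'emy's algorithm.

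Since $\sum1/\lambda_k<\infty$, the death chain can be started from infinity. Call it $N$. For $t>0$, $N^n_t\to N_t$ in total variation. Let $\nu_\tau$ be the law of $\cT$ given $\ft_k=\tau$. For $x\in\cB^\circ$ and $t>0$ define
\begin{equation}\label{eq:kernel}
P_t(x,\cdot)=\sum_{k\ge2}\bP(N_t=k)\sum_{\tau\in\bS_k}\sigma_k(x)(\tau)\,\nu_\tau .
\end{equation}

\begin{proposition}\label{prop:kernel}
The kernels \eqref{eq:kernel} form a $\nu$-symmetric semigroup. They are absolutely continuous with respect to $\nu$, are continuous in $x$ for total variation, and satisfy
\begin{equation}\label{eq:poly}
P_t\Lambda_mf=\Lambda_me^{tL_m}f,\qquad f\in V_m .
\end{equation}
The stationary Markov process with these kernels has the finite-dimensional distributions of the Aldous diffusion.
\end{proposition}

\begin{proof}
Absolute continuity and symmetry are clear from \eqref{eq:kernel}. Continuity follows from that of the $\sigma_k$.

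We have $\Lambda_{n+1}D=\Lambda_n$. Apply \eqref{eq:finite} to $D^{n-m}f$, use \eqref{eq:intertwine}, and then apply $\Lambda_n$. This gives
\[
\Lambda_me^{tL_m}f=\sum_k\bP(N^n_t=k)\,\Lambda_kU^{n-k}D^{n-m}f .
\]
The variable $D^{n-m}f(\ft_n)$ is a bounded U-statistic that converges to $\Lambda_mf(\cT)$. Therefore $U^{n-k}D^{n-m}f(\tau)\to\nu_\tau(\Lambda_mf)$, and \eqref{eq:poly} follows. The semigroup property follows in turn, since polynomials determine absolutely continuous measures.

For the last claim, fix finitely many times. We construct BCRTs $Y_0,Y_1,\dots$, each with its own sequence of samples. Given $Y_j$, take a fresh copy $K_{j+1}$ of $N^n$ at the length of the next time interval. Choose $K_{j+1}$ labels uniformly from $[n]$, and let $\tau$ be the shape they span in $Y_j$. Draw $Y_{j+1}$ and its samples conditionally on its first $K_{j+1}$ samples spanning $\tau$.

By \eqref{eq:finite}, the shapes $\ft_n(Y_j)$ are distributed as the Aldous chain at the given times, up to labels. With probability tending to $1$, the chosen labels avoid the first $K_j$ labels of $Y_j$. They then index a fresh $\mu$-sample from $Y_j$. So $(Y_j)$ converges in total variation to the Markov chain with kernels \eqref{eq:kernel}. Since $\dG([\ft_n(Y_j)],Y_j)\to0$ in probability, this chain is the limit of $[X^n]$.
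\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Let $X$ be the stationary process on $\cB$ with kernels \eqref{eq:kernel}.

\emph{Step 1: continuity.} By \eqref{eq:kernel}, $X_0$ and $X_t$ can be realized as two BCRTs whose first $N_t$ samples span the same shape. Each of them, with its samples, is independent of $N_t$. Lemmas \ref{lem:Delta} and \ref{lem:upper} give
\[
\bE\big[\dP(X_0,X_t)^p\big]\le C\,\bE\big[N_t^{-\beta p}\big].
\]
To reach $k$, the death chain must pass through the states $k+1,\dots,2k$, where its rate is at most $8k^2$. So
\[
\bP(N_t\le k)\le(8k^2t)^k/k!\le(8ekt)^k .
\]
Splitting the expectation at $k=1/(16et)$ gives $\bE[N_t^{-q}]\le C_qt^q$. The Kolmogorov--Chentsov theorem now yields a version of $X$ in $\cB$ that is locally $\beta$-H\"older for all $\beta<\frac14$. Its image under $\pi$ is the Aldous diffusion.

\emph{Step 2: $X$ stays in $\cB^\circ$.} The moment $\bE[\varphi_r(\cT)^p]$ is the probability that $a(u_i,u_{p+i})\le r$ for all $i\le p$. On this event, $p$ specified leaf edges of $R_{2p}$ have length at most $r$. By (B2), this has probability at most $C_pr^p$.

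Let $r=2^{-j}$, and take a grid of mesh $r^6$ in a bounded time interval. Using $p=14$ and the Borel--Cantelli lemma, a.s.\ $\varphi_{2r}\le\sqrt r$ at all grid times for all large $j$. By $\frac15$-H\"older continuity and \eqref{eq:phi}, we then have $\varphi_r\le\sqrt r+r$ throughout the interval for all large $j$. So $\varphi_0(\pi X_t)=0$ for all $t$.

\emph{Step 3: the strong Markov property.} Let $x\in\cB^\circ$. Since $P_s(x,\cdot)\ll\nu$ for all $s>0$, the process started from $x$ has a version that is continuous in $\cB^\circ$ on $(0,\infty)$. Call its law $\bP_x$. Put
\[
E=\{x\in\cB^\circ\colon\bP_x(X_t\to x\text{ as }t\downarrow0)=1\}.
\]
This is a Borel set.

Consider the stationary process, or the process started from $x\in E$. Its paths are continuous on $[0,\infty)$, and $P_tf$ is continuous on $\cB^\circ$ for every bounded Borel $f$. Approximate a finite stopping time $\zeta$ from above by discrete ones. This shows that, given the past up to $\zeta$, the process $(X_{\zeta+t})_{t>0}$ has law $\bP_{X_\zeta}$.

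By path-continuity it follows that $X_\zeta\in E$ a.s. The set $\{t\colon X_t\notin E\}$ is optional, so by the section theorem it is a.s.\ empty. Hence $X$ is a diffusion on $E$. This proves (i), and (ii) is part of Proposition \ref{prop:kernel}.

\emph{Step 4: injectivity.} Each $e^{tL_m}$ is invertible. So by \eqref{eq:poly}, $P_t(x,\cdot)$ determines every $\sigma_m(x)$. By \eqref{eq:kernel}, these determine $\bP_x$. If $x\in E$, then $\bP_x$ determines $x$.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

\subsection{The Dirichlet form}

By \eqref{eq:poly}, the polynomials are a dense union of finite-dimensional invariant subspaces. They are therefore a core for the generator $L$ and for $\cA$, and $L\Lambda_mf=\Lambda_mL_mf$. For $\Phi=\Lambda_mf$ define
\[
\nabla\Phi(\cT,u)=m\big(\bE[f(\ft_m)\mid\cT,\,u_1=u]-\Phi(\cT)\big).
\]
This is the derivative of $\Phi$ with respect to the measure $\mu$, centered under $\mu$.

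\begin{lemma}\label{lem:form}
For every polynomial, $\cA(\Phi)=2\,\bE\int(\nabla\Phi)^2\,d\mu$.
\end{lemma}

\begin{proof}
Let $\Phi_n=D^{n-m}f(\ft_n)$. By \eqref{eq:intertwine}, both $\Phi_n\to\Phi$ and $L_n\Phi_n\to L\Phi$ in $L^2$. The operators $U$ and $D$ are adjoint, so
\[
\cA(\Phi)=\lim_n\lambda_n\,\bE\big[\Var(\Phi_n\mid\ft_{n-1})\big].
\]
Separate the samples that contain the label $n$. We get that $\Phi_n$ is a function of $\ft_{n-1}$ plus $(m/n)Z_n$, where
\[
Z_n-\Phi(\cT)-\nabla\Phi(\cT,u_n)/m\to0\quad\text{in }L^2 .
\]
Now $\bE[\nabla\Phi(\cT,u_n)\mid\ft_{n-1}]=0$, and $\bE[\Phi(\cT)\mid\ft_{n-1}]\to\Phi(\cT)$ in $L^2$. Since $\lambda_n\sim2n^2$, the claim follows.
\end{proof}

Thus $\nabla$ extends continuously to $\Dom(\cA)$, and the same formula holds there.

Call an edge $e$ of $\ft_k$ \emph{inner} if both its ends are branch points, and let $e'$ be the edge just below it. Let $I_e$ be the union of the regions of $e$ and $e'$. For a function $h(\cT,u)$ with $\bE\int h^2d\mu<\infty$, put
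\[
W_e(h)=\inf_{c\in\bR}\int_{I_e}(h-c)^2\,d\mu .
\]

\begin{lemma}\label{lem:local}
As $k\to\infty$, $\bE\sum_eW_e(h)\to0$, where the sum is over the inner edges of $\ft_k$.
\end{lemma}

\begin{proof}
Each region lies in at most three of the sets $I_e$. So $(\bE\sum_eW_e(h))^{1/2}$ is a seminorm in $h$, bounded by $\sqrt3$ times the $L^2$ norm.

Let $h_l$ be obtained by averaging $h$ over each region of $R_l$. These partitions are nested and their mesh tends to $0$, so $h_l\to h$ in $L^2$. It suffices to treat $h_l$ for fixed $l$.

For $k\ge l$, we have $W_e(h_l)=0$ unless the lower end of $e$ is a branch point of $R_l$. There are fewer than $2l$ such edges. The masses of their sets $I_e$ tend to $0$, because $\mu$ is diffuse. Dominated convergence completes the proof.
\end{proof}

\subsection{Interchanges have a small effect}

Contracting an inner edge of $\tau\in\bS_k$ creates a point with three subtrees above it. It can be resolved in three ways, one of which gives $\tau$. The other two are \emph{interchanges} of $\tau$, and we write $\tau'\sim\tau$ for them.

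For the rest of this section, $F\in\Dom(\cA)$ is quasi-continuous. Put $f_k(\tau)=\bE[F(\cT)\mid\ft_k=\tau]$, so that $f_k(\ft_k)\to F(\cT)$ in $L^2$.

\begin{proposition}\label{prop:flips}
As $k\to\infty$,
\[
k\;\bE\sum_{\tau'\sim\ft_k}\big(f_k(\ft_k)-f_k(\tau')\big)^2\to0 .
\]
\end{proposition}

\begin{proof}
Condition on $\ft_k=\tau$, and fix an inner edge $e$. Let $w_e$ and $w_{e'}$ be the masses of the regions of $e$ and $e'$. Put $s=w_e+w_{e'}$ and $z=w_e/s$.

By (B3), $z$ has density $1/(\pi\sqrt{z(1-z)})$. It is independent of $s$, the other masses and the rescaled regions. Freeze all of these and let $z$ vary. This gives a GHP-continuous path $T(z)$, $z\in[0,1]$, which we call a \emph{line}. Write $\bE_z$ for integration over $z$.

\emph{Step 1: oscillation along lines.} Let $\Phi$ be a polynomial, and let $\bar g_e$ and $\bar g_{e'}$ be the averages of $\nabla\Phi$ over the two regions. For $0<z<1$, varying $z$ does not affect which shapes given points span. So
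\[
\Phi'(z):=\frac{d}{dz}\Phi(T(z))=s(\bar g_e-\bar g_{e'}).
\]
Also $W_e(\nabla\Phi)\ge sz(1-z)(\bar g_e-\bar g_{e'})^2$. Hence $z(1-z)\Phi'(z)^2\le s\,W_e(\nabla\Phi)$. By the Cauchy--Schwarz inequality,
\[
\Big(\int_0^1|\Phi'|\,dz\Big)^2\le\pi\int_0^1\sqrt{z(1-z)}\,\Phi'(z)^2\,dz\le\pi^2s\,\bE_z[W_e(\nabla\Phi)].
\]

Now approximate any $u\in\Dom(\cA)$ by polynomials, with summable errors in the form norm. On a.e.\ line, the approximations converge uniformly. So $u(T(z))$ agrees for a.e.\ $z$ with a continuous function $u^\circ$ on $[0,1]$, and
\begin{equation}\label{eq:osc}
\big(\max u^\circ-\min u^\circ\big)^2\le\pi^2s\,\bE_z[W_e(\nabla u)].
\end{equation}

\emph{Step 2: the value at the end of a line.} Choose open sets $O_j$ off which $F$ is continuous. Choose them together with functions $u_j\ge1$ a.e.\ on $O_j$ such that $\sum_j(\cA(u_j)+\|u_j\|_2^2)<\infty$. By \eqref{eq:osc}, $\sum_j\max|u_j^\circ|^2$ has finite expectation. So on a.e.\ line, $\max|u^\circ_j|<1$ for some $j$.

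The set $\{z\colon T(z)\in O_j\}$ is open in $[0,1]$, and $u_j^\circ\ge1$ a.e.\ on it. It must therefore be empty. Hence $F(T(z))$ is continuous on $[0,1]$, and it equals $F^\circ(z)$ everywhere, including at $z=0$.

Since $\bE[s]=2/(2k-1)$, \eqref{eq:osc} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:trace}
\big(f_k(\tau)-\bE[F(T(0))\mid\ft_k=\tau]\big)^2\le\frac{2\pi^2}{2k-1}\,\bE[W_e(\nabla F)\mid\ft_k=\tau].
\end{equation}

\emph{Step 3: gluing.} In $T(0)$, the region of $e$ has shrunk to a point. By (B3), the law of $T(0)$ in $\bT$ is the same for all three resolutions of $e$. So \eqref{eq:trace} compares the three values of $f_k$ with one and the same number. Since $\ft_k$ is uniform, summing over $\tau$ and $e$ gives
\[
\bE\sum_{\tau'\sim\ft_k}\big(f_k(\ft_k)-f_k(\tau')\big)^2\le\frac{16\pi^2}{2k-1}\,\bE\sum_eW_e(\nabla F).
\]
The right-hand side is $o(1/k)$ by Lemma \ref{lem:local}.
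\end{proof}

\subsection{Sliding subtrees}

Fix $m\ge2$ and distinct $i,j\in[m]$. In a tree with these labels, consider the subtree that contains $i$ and hangs off the path from the root to $j$. To \emph{slide} it is to detach it, together with its edge, and reattach it at a uniform position on that path.

Let $R_m'$ be the result of sliding in $R_m$. Here the position is chosen uniformly by length, using an independent uniform variable. Put $\phi_m(R_m)=\bE[F(\cT)\mid R_m]$.

\begin{lemma}\label{lem:slide}
Almost surely, $\phi_m(R_m')=\phi_m(R_m)$.
\end{lemma}

\begin{proof}
Let $k\ge m$, and perform the slide in $\ft_k$. After the subtree is detached, the path from the root to $j$ has some number $\ell$ of edges. Reattaching to these edges in order gives shapes $\tau^1,\dots,\tau^\ell$, and consecutive ones are interchanges of each other.

Given the two pieces, $\ft_k$ is uniform on these $\ell$ shapes. Let $\ft_k'$ be an independent uniform choice among them. Then $(\ft_k,\ft_k')$ is exchangeable. Given the two pieces,
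\begin{align*}
\big(f_k(\ft_k)-f_k(\ft'_k)\big)^2&\le\ell\sum_{q<\ell}\big(f_k(\tau^q)-f_k(\tau^{q+1})\big)^2\\
&\le\ell^2\,\bE\Big[\sum_{\tau'\sim\ft_k}\big(f_k(\ft_k)-f_k(\tau')\big)^2\,\Big|\,\text{pieces}\Big].
\end{align*}
The variables $\ell/\sqrt k$ are tight. So by Proposition \ref{prop:flips}, $f_k(\ft_k)-f_k(\ft_k')\to0$ in probability. Both terms are bounded in $L^2$, so the convergence also holds in $L^1$.

Let $R^k$ and $R'^k$ be the subtrees of $[\ft_k]$ and $[\ft'_k]$ spanned by the root and the labels in $[m]$. Use the same uniform variable for all the slides. Then $(R^k,R'^k)\to(R_m,R'_m)$ a.s.\ by Lemma \ref{lem:Delta}. In particular, $(R_m,R_m')$ is exchangeable.

Let $\psi$ be bounded and continuous. Since the uniform variable is independent of $\cT$ and its samples,
\[
\bE[\psi(R^k,R'^k)f_k(\ft_k)]\to\bE[\psi(R_m,R'_m)F(\cT)]=\bE[\psi(R_m,R'_m)\phi_m(R_m)].
\]
By exchangeability, the same argument gives
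\[
\bE[\psi(R^k,R'^k)f_k(\ft'_k)]\to\bE[\psi(R_m,R'_m)\phi_m(R'_m)].
\]
The two limits are equal for every $\psi$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Write $\phi_m=\phi_m(\tau,y)$, where $\tau$ is the shape and $y$ is the vector of edge lengths. By (B2), $y$ has a positive continuous density on $(0,\infty)^{2m-1}$.

Take a branch point of $\tau$, with edge $p$ below it and edge $c$ above it. Choose $j$ above $c$, and $i$ in the other subtree at this branch point. With positive probability, the slide keeps the shape and resamples $(y_p,y_c)$ uniformly with their sum fixed. So Lemma \ref{lem:slide} gives
\[
(\partial_{y_p}-\partial_{y_c})\,\phi_m(\tau,\cdot)=0
\]
in the sense of distributions. Such pairs $(p,c)$ connect all the edges of $\tau$. Hence $\phi_m(\tau,y)$ is a.e.\ a function of $\tau$ and the total length $S_m$.

Every interchange exchanges two consecutive subtrees on a path from the root to a leaf. It is therefore produced by some slide with positive probability, given $\tau$ and $S_m$. Slides preserve $S_m$, and interchanges connect $\bS_m$. So $\bE[F(\cT)\mid R_m]$ is a function of $S_m$ alone.

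Let $m\to\infty$. By martingale convergence, $F(\cT)$ is a.s.\ equal to a tail function of the random walk $(S_m^2/4)$. By the Hewitt--Savage zero--one law, it is constant.

The two further statements follow. Continuous functions are quasi-continuous. Also $P_t$ maps $L^2(\nu)$ injectively into $\Dom(\cA)$ and fixes constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that such a process exists. The Dirichlet form of a symmetric Borel right process is quasi-regular; see \cite{Fitz} and \cite[Section 3.1]{CF}. We use one consequence. For each $F$ in a dense subset of $\Dom(\mathcal E)$, there are increasing compact sets $K_j$ such that
\begin{itemize}
\item a version of $F$ is continuous on each $K_j$, and
\item the functions in $\Dom(\mathcal E)$ that vanish a.e.\ outside some $K_j$ are dense in $\Dom(\mathcal E)$.
\end{itemize}
Since $\Dom(\mathcal E)$ is dense in $L^2(\nu)$, we can choose such an $F$ that is not constant.

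The process is conservative, so $1\in\Dom(\mathcal E)$. After passing to a subsequence, there are $v_j$ vanishing a.e.\ outside $K_j$ with $v_j\to1$ in the form norm of $\mathcal E$. By the closed graph theorem, $v_j\to1$ in the form norm of $\cA$ as well.

The function $1-v_j$ equals $1$ a.e.\ on the open set $\bT\setminus K_j$. So $\Capa(\bT\setminus K_j)\to0$. Thus $F$ is a non-constant quasi-continuous element of $\Dom(\cA)$, contradicting Theorem \ref{thm:liouville}.
\end{proof}

\section{The Wright--Fisher property determines the process}\label{sec:unique}

We first find a spanning family of polynomials on which $L$ acts through the Wright--Fisher generator.

Let $\fs$ be a shape. Let $\alpha=(\alpha_c)$ be non-negative integers indexed by its edges, with sum $m$, and with $\alpha_c\ge1$ on all leaf edges. Partition $[m]$ into sets $A_c$ of sizes $\alpha_c$. Let $f_{\fs,\alpha}$ be the indicator, on $\bS_m$, that some $\fs$-configuration has the labels $A_c$ in component $c$ for every $c$. There is at most one such configuration, because the sets $A_c$ are non-empty on leaf edges. Therefore
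\[
\Phi_{\fs,\alpha}(T):=\sum_{b\text{ in }T}w(b)^\alpha
\]
is the probability of this event for $m$ samples from $T$. It is a polynomial with values in $[0,1]$. Call $\alpha$ \emph{good} if $\alpha_c\ge2$ on all leaf edges.

\begin{lemma}\label{lem:span}
The constants and the $\Phi_{\fs,\alpha}$ with good $\alpha$ span the polynomials. For good $\alpha$,
\[
L\Phi_{\fs,\alpha}(T)=\sum_{b\text{ in }T}(\cG w^\alpha)(w(b)).
\]
\end{lemma}

\begin{proof}
Call a branch point of $\tau\in\bS_m$ \emph{major} if both subtrees above it have at least two leaves. Suppose that $\tau$ has major branch points. They form an $\fs$-configuration whose vector $\alpha$ of leaf counts is good. Its leaf components are caterpillars, and only single leaves hang off its other edges. So $(\fs,\alpha)$ determines $\tau$ up to labels.

Any shape on which $f_{\fs,\alpha}$ is non-zero either equals $\tau$ up to labels or has more major branch points. The only shape with no major branch point is the caterpillar, which we pair with the constant function. By triangularity, the symmetrizations of these functions span $V_m$.

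For the second claim, we use $L\Lambda_mf=\lambda_m(\Lambda_{m-1}Uf-\Lambda_mf)$. Remove a label of $A_c$. Since $\alpha$ is good, the remaining labels still determine the configuration. Its component $c$ now has $2(\alpha_c-1)+2\theta_c$ edges, out of $2m-3$ in total. Hence
\[
L\Phi_{\fs,\alpha}=\sum_c2\alpha_c(\alpha_c-1+\theta_c)\,\Phi_{\fs,\alpha-\mathbf e_c}-\lambda_m\Phi_{\fs,\alpha}.
\]
By \eqref{eq:G}, $\cG w^\alpha$ is the same linear combination of monomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\emph{The Aldous diffusion has the property.} In the chain $X^n$, a configuration can be followed until one of its leaf components is emptied. Distinct configurations remain distinct. So \eqref{eq:WF} holds for $X^n$, with $Q_h$ replaced by the killed semigroup $Q^n_h$ of the vector of leaf proportions. That vector converges to the Wright--Fisher diffusion when its initial value converges; see \cite{Pal} and \cite[equation (1.2)]{FPRW}.

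Multiply the discrete inequality by $\bE[\psi(\cT_0)\mid X^n_0]$, where $\psi\ge0$ is bounded, and take expectations. We pass to the limit in the coupling from the proof of Proposition \ref{prop:kernel}.

On the left, only configurations whose leaf components all have mass at least some $\delta>0$ contribute. Their number is bounded, and their mass vectors converge by the law of large numbers. On the right we apply Fatou's lemma. This gives \eqref{eq:WF} conditionally on $\cT_0$. The general case follows from stationarity and the Markov property.

\emph{Uniqueness.} Let $Y$ have marginals $\nu$ and the Wright--Fisher property. Put
\[
\Phi^h_{\fs,\alpha}(T)=\sum_{b\text{ in }T}Q_h(w^\alpha)(w(b)).
\]
If all leaf exponents are at least $1$, then $w^\alpha$ is an increasing limit of functions $g$ allowed in Definition \ref{def:WF}. So
\begin{equation}\label{eq:super}
\bE[\Phi_{\fs,\alpha}(Y_{t+h})\mid\cF_t]\ge\Phi^h_{\fs,\alpha}(Y_t).
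\end{equation}
Taking expectations gives $\nu(\Phi^h_{\fs,\alpha})\le\nu(\Phi_{\fs,\alpha})$. On the other hand, Fatou's lemma gives $\liminf_{h\downarrow0}\Phi^h_{\fs,\alpha}\ge\Phi_{\fs,\alpha}$. Together these imply
\begin{equation}\label{eq:L1}
\Phi^h_{\fs,\alpha}\to\Phi_{\fs,\alpha}\quad\text{in }L^1(\nu)\text{ as }h\downarrow0 .
\end{equation}

Now let $\alpha$ be good. The function $w^\alpha$ vanishes where the diffusion is killed, so Dynkin's formula gives
\[
Q_hw^\alpha=w^\alpha+\int_0^hQ_r\cG w^\alpha\,dr .
\]
Every monomial in $\cG w^\alpha$ has all leaf exponents at least $1$. Sum over configurations, and use \eqref{eq:L1} and Lemma \ref{lem:span}. We obtain
\[
\Phi^h_{\fs,\alpha}=\Phi_{\fs,\alpha}+hL\Phi_{\fs,\alpha}+o(h)\quad\text{in }L^1(\nu).
\]

Since $\nu(L\Phi_{\fs,\alpha})=0$, the difference between the two sides of \eqref{eq:super} has mean $o(h)$. It is non-negative, so it is $o(h)$ in $L^1$. By Lemma \ref{lem:span}, every polynomial therefore satisfies
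\[
\big\|\bE[\Phi(Y_{t+h})\mid\cF_t]-(\Phi+hL\Phi)(Y_t)\big\|_1=o(h).
\]
This holds uniformly in $t$, and uniformly over bounded subsets of each finite-dimensional space $\Lambda_mV_m$.

Iterate over $n$ steps of length $r/n$ and let $n\to\infty$. This gives
\[
\bE[\Phi(Y_{t+r})\mid\cF_t]=\lim_n(I+rL/n)^n\Phi(Y_t)=P_r\Phi(Y_t).
\]
Polynomials are dense in $L^1(\nu)$. So $Y$ is a Markov process with semigroup $(P_r)$ and marginals $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
By Theorem \ref{thm:unique}, such a diffusion would have semigroup $(P_t)$ on $L^2(\nu)$. It would then be $\nu$-symmetric with Dirichlet form $\cA$, which Theorem \ref{thm:nogo} excludes.
\end{proof}

\section{Open problems}\label{sec:open}

Our results leave several questions unanswered. Theorem \ref{thm:liouville} shows that continuous observables move faster than diffusively, but gives no rate.

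\begin{problem}
Find the supremum of those $\gamma$ for which some non-constant continuous $F$ satisfies $\bE[(F(\cT_t)-F(\cT_0))^2]=O(t^\gamma)$.
\end{problem}

Proposition \ref{prop:flips} suggests that this exponent is tied to the relaxation time of the nearest neighbor interchange chain.

Our negative results require either reversibility or the Wright--Fisher property. They also rely on sliding a subtree past its neighbors in any order, which a planar structure would forbid.

\begin{problem}
Is there an analogue of Theorem \ref{thm:nogo} for non-reversible processes? Does Theorem \ref{thm:liouville} hold for an excursion-valued Aldous diffusion, as proposed in \cite[Problem 8.23]{FPRW}?
\end{problem}

Finally, we defined the state space $E$ through the behavior of the process at time $0$.

\begin{problem}
Describe $E$ geometrically.
\end{problem}

\end{document}
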